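# Thermodynamic consistency of arbitrary energy diffusion in unimodular gravity: exact criteria and a sharp threshold for eternal expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which energy diffusion functions $Q(t)$ of unimodular gravity give matter an entropy that is positive, increasing and concave in cosmic time. No form is assumed for $Q$. For any matter with non-negative chemical potential these conditions imply the optimal bound $0<-\dot Q\le(\rho+p)/t$. In a universe that accelerates forever, this excludes the barotropic, spontaneous localization and power-law models. For a barotropic fluid we obtain necessary and sufficient conditions for consistency, and an exact accelerating solution that meets them. Finally, we show that the effective cosmological constant stays positive forever once the matter fraction is below an optimal threshold $\Omega_*$. For flat or open universes with $0\le p\le\rho/3$ we find $0.52\le\Omega_*\le0.54$. For Bianchi types I–VIII with $0\le p\le\rho$ we find $0.38\le\Omega_*\le0.40$.

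## I. Introduction

The Hubble tension and the indications of evolving dark energy have renewed interest in alternatives to the $\Lambda$CDM model. Unimodular gravity (UG) is an economical one, since it needs no new fields. In UG the energy-momentum tensor need not be conserved, and the violation accumulates in an effective cosmological constant (CC) through an energy diffusion function (EDF), $Q$ [1].

The theory does not determine $Q$. The usual choices are the barotropic model (BM), $Q=\alpha\rho$, and the continuous spontaneous localization (CSL) model, $\dot Q=-\xi\rho$. In the latter the effective CC can become negative in the far future [2].

Cruz, Cruz and Lepe [3] examined these models against three requirements on the entropy: positivity, growth and concavity. The last one, called convexity there, expresses the approach to equilibrium [4]. With a particular temperature law they found that the BM cannot meet all three. They also found that the second law requires $\xi>0$ in the CSL model. They left open the construction of consistent EDFs.

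Later work has concentrated on the second law, which requires $\dot Q<0$ for any EDF [5,6]. The power law $Q=Q_0(1+z)^\beta$ with $\beta Q_0>0$ was proposed as a consistent replacement [5] and fitted to data [7]. Cruz and Lepe [8] assigned entropy to an external reservoir and bounded the *growth* of $Q$ by the thermal energy of matter. To our knowledge, no work has characterized the EDFs that meet all three requirements, or determined how far such an EDF can *lower* the effective CC.

Related questions arise outside UG. The entropy of decaying vacuum models was computed in Refs. [9,10]. For the specific law of velocity diffusion, recollapse and de Sitter expansion both occur, depending on the initial data [11–13]. For a true positive CC, Wald's theorem [14] gives a de Sitter future to expanding universes of Bianchi types I–VIII.

Our aim is to treat an arbitrary EDF. We extend the obstruction of Ref. [3] to all temperature laws with non-negative chemical potential, and to the models that had survived. We then solve the construction problem for barotropic fluids. Our main result is an optimal analogue of Wald's theorem in which the entropy conditions replace the constancy of the CC.

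Section II contains the background equations, Section III the thermodynamic results, and Section IV our final remarks. Two appendices prove that the threshold is optimal and enclose its value. We set $8\pi G=c=k_B=1$.

## II. Homogeneous cosmology with diffusion

The field equations of UG can be written as $G_{\mu\nu}+\lambda g_{\mu\nu}=T_{\mu\nu}$. Here $\lambda=\Lambda+Q$ is the effective CC and $\Lambda$ is an integration constant [1,3].

Consider a spatially homogeneous universe with a perfect fluid at rest on the homogeneous slices. Let $V\propto a^3$ be a comoving volume, $H=\dot a/a$, $\sigma^2=\sigma_{ij}\sigma^{ij}/2$ the shear scalar and $\mathcal R$ the spatial scalar curvature. Then

$$3H^2=\rho+\sigma^2-\tfrac12\mathcal R+\lambda, \tag{1}$$

$$-2\dot H=\rho+p+2\sigma^2-\tfrac13\mathcal R, \tag{2}$$

$$\dot\rho+3H(\rho+p)=-\dot Q. \tag{3}$$

The Friedmann-Lemaître-Robertson-Walker (FLRW) case has $\sigma=0$ and $\mathcal R=6k/a^2$. Bianchi types I–VIII have $\mathcal R\le0$ [14].

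Throughout, $\rho>0$, $p\ge0$, and all functions are twice continuously differentiable. Solutions are defined for $0<t<t_+\le\infty$ and begin at a big bang, so that $a\to0$ and $H\to\infty$ as $t\to0$.

We define

$$r:=3H^2-\lambda,\qquad \Omega:=\frac{r}{3H^2}. \tag{4}$$

In a flat FLRW universe $r=\rho$, and $\Omega$ is the matter fraction.

For $0\le\omega\le1$, we say that a universe is of *class* $\omega$ if $\mathcal R\le0$, $0\le p\le\omega\rho$, and $\sigma=0$ unless $\omega=1$. The ratio $p/\rho$ may vary. Comparing Eqs. (1) and (2) term by term gives $r>0$ and

$$\rho+p\le-2\dot H,\qquad \tfrac23r\le-2\dot H\le(1+\omega)r. \tag{5}$$

## III. Thermodynamic discussion

As in Ref. [3], the Gibbs equation $T\,dS=dU+p\,dV$, with $U=\rho V$ and $T>0$, turns Eq. (3) into

$$T\dot S=-V\dot Q. \tag{6}$$

We call a solution *consistent* if at all times

$$S>0,\qquad \dot S>0,\qquad \ddot S\le0, \tag{7}$$

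and *strictly consistent* if also $\ddot S<0$.

In place of a temperature law we assume only

$$TS\le U+pV. \tag{8}$$

By the Euler relation this says $\mu N\ge0$, where the chemical potential $\mu$ includes the rest mass. It holds for radiation, where $\mu=0$, and for cold matter, where $TS\ll U$. It also holds for any relativistic system in full equilibrium. Indeed, the pressure is then convex in the chemical potentials and, by CPT, even in them, so $\sum\mu\,\partial p/\partial\mu\ge0$. Equation (8) is assumed everywhere below except in Result 4.

Conditions (7) give $S(t)>S(t)-S(\epsilon)\ge(t-\epsilon)\dot S(t)$ for $0<\epsilon<t$. Hence $t\dot S\le S$. Inserting this in Eq. (6) and using Eq. (8), we obtain the following.

**Result 1.** *Every consistent solution obeys*

$$0<-\dot Q\le\frac{TS}{Vt}\le\frac{\rho+p}{t}. \tag{9}$$

By summation, the bound $-\dot Q\le(\rho+p)/t$ also holds for a mixture in which each component is either adiabatic or obeys Eqs. (7) and (8).

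We first apply this to an FLRW universe with $p=\omega\rho$ and constant $\omega\in[0,1]$. Define

$$f:=V\rho^{1/(1+\omega)},\qquad\text{so that}\qquad \frac{\dot f}{f}=-\frac{\dot Q}{\rho+p} \tag{10}$$

by Eq. (3). Then Eq. (9) gives $0<t\dot f\le f$.

**Result 2.** *Let such a universe, of any curvature, have $t_+=\infty$ and $\dot a,\ddot a>0$ at all late times. None of the following EDFs is consistent, even if concavity is required only at late times:*

- *(a) the BM, $Q=\alpha\rho$ with $\alpha>-1$;*
- *(b) the power law, $Q=Q_0a^{-\beta}$;*
- *(c) the CSL model, $\dot Q=-\xi\rho$;*
- *(d) the law $\dot Q\propto a^{-3}$, also considered in Ref. [3], when $\omega>0$.*

To prove this, suppose that $S$ is positive and increasing, and concave for $t\ge t_1$. The argument for Eq. (9) gives $0<\dot f/f\le1/(t-t_1)$, so $f=O(t)$. Acceleration gives $t=O(a)$.

In case (c), $f\propto e^{\xi t/(1+\omega)}$ with $\xi>0$, which contradicts $f=O(t)$. In case (d), $d(f^{1+\omega})/dt$ is a positive multiple of $a^{3\omega}$. Hence $f^{1+\omega}$ grows at least as $t^{1+3\omega}$, again a contradiction.

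In case (a), $f\propto a^{3\alpha/(1+\alpha)}$. The conditions $\dot f>0$ and $f=O(a)$ require $0<\alpha\le1/2$, so $Q\le\rho/2$.

In case (b), the second law gives $\beta Q_0>0$. With $\nu=3(1+\omega)-\beta$, Eq. (3) integrates to

$$\rho\,a^{3(1+\omega)}=c+\frac{\beta Q_0}{\nu}a^\nu,$$

with a logarithm if $\nu=0$. As noted in Ref. [5], positivity of $\rho$ as $a\to0$ requires $\nu>0$ and $c\ge0$. Now $f=O(a)$ gives $\nu\le1+\omega$, and hence $\beta\ge2\nu$. Thus $Q\le\rho/2$ here too.

In both remaining cases, $3\ddot a/a=\Lambda+Q-(\rho+3p)/2\le\Lambda$, so $\Lambda>0$. Since $\rho$, $Q$ and $\mathcal R$ tend to zero, $H\to\sqrt{\Lambda/3}$. Then $a$ grows exponentially. So does $f$, which grows as a positive power of $a$. This contradiction completes the proof.

We now determine which EDFs *are* consistent. The equation of state $p=\omega\rho$ reads $\partial U/\partial V=-\omega U/V$. Its general fundamental relation is therefore

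$$U=V^{-\omega}\Phi(S)^{1+\omega},\qquad T=(1+\omega)\,U\,\frac{\Phi'}{\Phi}, \tag{11}$$

with $\Phi>0$. A choice of $\Phi$ is a choice of temperature law.

Thermodynamic stability means that $U(S,V)$ is convex, and this is equivalent to $\Phi''\ge0$. For $\omega=0$ the equivalence is immediate. For $\omega>0$ we have $U_{VV}>0$, and the Hessian determinant is $\omega(1+\omega)^2U^2\Phi''/(\Phi V^2)$.

Positive temperature, stability and Eq. (8) thus become

$$\Phi'>0,\qquad \Phi''\ge0,\qquad S\Phi'\le\Phi. \tag{12}$$

We call $\Phi$ *admissible* if these hold on the range of entropies traversed. Along a solution, $\Phi(S(t))=f(t)$.

**Result 3.** *A solution with $p=\omega\rho$ is consistent for some admissible $\Phi$ if and only if $\dot f>0$ and, for all $t$,*

$$\int_0^t\exp\left(\int_s^t b(u)\,du\right)ds\le\frac{f(t)}{\dot f(t)},\qquad b:=\max\left(0,-\frac{\ddot f}{\dot f}\right). \tag{13}$$

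For necessity, note that $\Phi'(S)=\dot f/\dot S$ is positive and non-decreasing in time. Hence $\dot f>0$ and $\ddot S/\dot S\le\ddot f/\dot f$. Together with $\ddot S\le0$ this gives $\ddot S/\dot S\le-b$, so

$$\dot S(s)\ge\dot S(t)\exp\int_s^t b(u)\,du\qquad(s<t).$$

Integrating over $s$ and using $S>0$, we find that the left side of Eq. (13) is at most $S/\dot S$. The last condition in Eq. (12) gives $S/\dot S\le f/\dot f$.

For sufficiency, fix a time $t_0$ and set

$$S(t):=\int_0^t\exp\left(-\int_{t_0}^s b(u)\,du\right)ds,\qquad \Phi:=f\circ S^{-1}.$$

The ratio $S/\dot S$ is the left side of Eq. (13), so $S$ is finite and $S\Phi'\le\Phi$. Conditions (7) hold because $\ddot S=-b\dot S$. Finally, $\Phi'=\dot f/\dot S>0$ and $d\ln\Phi'/dt=\ddot f/\dot f+b\ge0$. This proves Result 3.

In particular, every increasing concave $f$ is allowed, with $\Phi(S)=S$. This is the fluid with $\mu=0$ and $T\propto\rho^{\omega/(1+\omega)}$. The flat BM with $\Lambda=0$ and $\alpha=(1+\omega)/2$, which does not accelerate, has $f\propto t$. It saturates both upper bounds in Eq. (9), so Result 1 is optimal.

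An accelerating example in flat space is

$$\Lambda=3H_\infty^2,\qquad Q=\kappa(H-H_\infty)^2,\qquad 0<\kappa\le\frac{3(1+\omega)}{3+\omega}, \tag{14}$$

with $H_\infty>0$. For $h=H-H_\infty$ we have $\rho=(3-\kappa)h^2+6H_\infty h$, $\dot h=-(1+\omega)\rho/2$ and $\dot f/f=\kappa h$. Taking $\Phi(S)=S$ and $\Gamma=3(1+\omega)H_\infty$, these equations integrate to

$$H=H_\infty+\frac{6H_\infty}{(3-\kappa)(e^{\Gamma t}-1)},\qquad S\propto\left(1-e^{-\Gamma t}\right)^{2\kappa/[(3-\kappa)(1+\omega)]}. \tag{15}$$

The exponent lies in $(0,1]$, so the solution is strictly consistent. Its entropy rises from zero to a finite maximum, a behavior also found in the running vacuum models of Ref. [10]. For $\omega=0$ and $\kappa\to0$ the expansion reduces to that of $\Lambda$CDM.

The temperature used for the BM in Ref. [3] satisfies $T=U/C$ with a constant $C>0$. This law can violate Eq. (8), so we classify its EDFs separately. In a flat FLRW universe with $p=\omega\rho$ we have $\dot H=-(1+\omega)\rho/2<0$. Any EDF can therefore be written along a solution as $Q=F(H)$. Equation (6) gives

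$$\dot S=\tfrac12C(1+\omega)F',\qquad \ddot S=\tfrac12C(1+\omega)F''\dot H,\qquad \frac{dS}{dH}=-\frac{CF'}{\rho}. \tag{16}$$

Thus $\dot S>0$ and $\ddot S<0$ mean $F'>0$ and $F''>0$. The additive constant in $S$ can then be chosen to make $S$ positive exactly when $\int^\infty F'\rho^{-1}dH$ converges.

Since $\rho=3H^2-\Lambda-F\le4H^2$ at large $H$, this convergence implies that of $\int^\infty F'H^{-2}dH$. Conversely, suppose that the latter integral converges. The inequality

$$F(H)-F(H_1)\le H^2\int_{H_1}^\infty F'(u)\,u^{-2}\,du$$

holds for arbitrarily large $H_1<H$, so $F=o(H^2)$. Then $\rho\sim3H^2$ and the former integral converges too. We have shown the following.

**Result 4.** *In a flat FLRW universe with $p=\omega\rho$ and $T\propto U$, an EDF is strictly consistent for a suitable entropy constant if and only if*

$$F'>0,\qquad F''>0,\qquad \int^\infty\frac{F'(H)}{H^2}\,dH<\infty. \tag{17}$$

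The BM has $F=\alpha(3H^2-\Lambda)/(1+\alpha)$, for which the integral diverges logarithmically. This recovers the obstruction of Ref. [3]. The CSL model has linear $F$, and hence $\ddot S=0$. The two models are the endpoints of the family $Q=\kappa H^n$ with $\kappa,\Lambda>0$ and $1<n<2$, all of whose members are strictly consistent.

We turn to the sign of the effective CC, and return to general matter obeying Eq. (8). In a consistent universe of class $\omega$, $H$ decreases strictly and can serve as a clock. Equations (5) and (9) give

$$0<\frac{d\lambda}{dH}\le\frac2t,\qquad -\frac{dt}{dH}\ge\frac{2}{(1+\omega)r}. \tag{18}$$

Let $t_0$ be a time with $H_0>0$ and $0<\Omega_0<1$. Since $\lambda$ was larger in the past, $r\le3H^2-\lambda_0$ for $H>H_0$. Integrating the second inequality from the big bang gives

$$t_0\ge\tau(\Omega_0):=\frac{2A(\Omega_0)}{3(1+\omega)H_0},\qquad A(\Omega):=\int_1^\infty\frac{du}{u^2-1+\Omega}=\frac{\operatorname{artanh}\sqrt{1-\Omega}}{\sqrt{1-\Omega}}. \tag{19}$$

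The function $A$ is strictly decreasing. Thus the second law forces a universe with small $\Omega$ to be old, and concavity forces an old universe to diffuse slowly.

We define the *extremal solution* with parameter $\Omega\in(0,1)$ by taking $d\lambda/dH=2/t$ and equality in the other two bounds:

$$\dot H=-\tfrac12(1+\omega)r,\qquad \dot r=-(1+\omega)\left(3H-\frac1t\right)r, \tag{20}$$

with $H=H_0$ and $r=3\Omega H_0^2$ at $t=\tau(\Omega)$. It has $r>0$, and it cannot blow up while $H\ge0$.

We call $\Omega$ *safe* if $H$ stays positive forever on this solution. By scaling, this does not depend on $H_0$. Let $\Omega_*(\omega)$ be the supremum of the safe values.

**Result 5.** *(i) Suppose that a consistent universe of class $\omega$ has $H_0>0$ and $\Omega_0<\Omega_*(\omega)$ at one instant. Then at all times $H>0$ and*

$$\lambda(t)\ge3H_0^2\,[\Omega_*(\omega)-\Omega_0]>0. \tag{21}$$

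*The quantities $H$, $\rho$, $\sigma^2$ and $\mathcal R$ remain bounded to the future. If $t_+=\infty$, then $H$ tends to a positive constant and $\rho,\sigma^2,\mathcal R\to0$.*

*(ii) The threshold is optimal. For every $\Omega_0\in(\Omega_*,1)$ there is a strictly consistent flat FLRW universe, with $p=\omega\rho$ and an admissible $\Phi$, that passes through $\Omega_0$ while expanding, and later has $\lambda<0$ and contracts.*

*(iii) The threshold satisfies*

$$0.61\le\Omega_*(0)\le0.62,\qquad 0.52\le\Omega_*(\tfrac13)\le0.54,\qquad 0.38\le\Omega_*(1)\le0.40. \tag{22}$$

To prove (i), choose a safe $\bar\Omega>\Omega_0$ and denote its extremal solution by bars. Its Hubble rate decreases to a limit $h\ge0$, so $\int\bar r\,dt$ converges by Eq. (20). Since $\bar H$ and $\bar\lambda$ are monotonic, $\bar r$ has a limit, which must be zero. Hence $\bar\lambda$ decreases to $3h^2\ge0$.

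Parametrize both solutions by $H\le H_0$, and on their common range put

$$D:=\lambda-\bar\lambda=\bar r-r,\qquad E:=t-\bar t.$$

At $H_0$ we have $D=D_0:=3H_0^2(\bar\Omega-\Omega_0)>0$, and $E>0$ by Eq. (19). Equation (18) gives

$$-\frac{dD}{dH}\ge\frac{2E}{t\,\bar t},\qquad -\frac{dE}{dH}\ge\frac{2D}{(1+\omega)\,r\,\bar r}. \tag{23}$$

As long as $D$ and $E$ are positive, both grow as $H$ decreases. Neither can therefore vanish, and $D\ge D_0$.

It follows that $\bar r=r+D>D_0$ on the common range. Since $\bar r\to0$ as $H\to h$, the actual Hubble rate never reaches $h$. The common range thus covers the whole future, where $H>0$ and $\lambda=\bar\lambda+D\ge D_0$. Taking the supremum over safe $\bar\Omega$ gives Eq. (21). It also holds before $t_0$, because $\lambda$ decreases.

For $t\ge t_0$ we now have $r\le3H_0^2$, which bounds the non-negative terms $\rho$, $\sigma^2$ and $-\mathcal R/2$. If $t_+=\infty$, the monotonic functions $H$ and $\lambda$ converge, and so does $r$. Equation (5) gives $\int_{t_0}^\infty r\,dt\le3H_0$. Hence $r\to0$ and $3H^2\to\lim\lambda>0$. This proves (i).

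The comparison also applies to two extremal solutions. Every value below a safe one is therefore safe. Parts (ii) and (iii) are proved in Appendices A and B.

We close this section by comparing with published fits. The class $\omega=1/3$ includes any mixture of dust and radiation. Take as an illustration the flat $\Lambda$CDM value $\Omega_0=0.315$ [15]. Equation (21) then shows that no consistent EDF can lower the effective CC below 29% of its present value. Both a change of sign and a relaxation to zero are excluded. They remain excluded for stiff matter and anisotropic expansion, since $0.315<0.38$.

The power-law fit of Ref. [7] has $\Lambda=0$, $\omega=0$, $\beta=0.503$, $Q_0/\rho_0=0.725/0.384$ and $H_0t_0\simeq1.02$. Result 1 requires $-t\dot Q/\rho=\beta HtQ/\rho\le1$. For these central values the ratio is already about $0.97$ today. It tends to $2(3-\beta)/\beta\simeq10$ in the future. For the CSL model the violation begins only at $t=(1+\omega)/\xi$, so for small $\xi$ its exclusion is a matter of principle.

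## IV. Final remarks

The three entropy conditions of Ref. [3] bound the diffusion rate by the enthalpy density divided by the age of the universe. For matter with non-negative chemical potential, this rules out the commonly used EDFs whenever the acceleration lasts forever. Consistent EDFs nevertheless exist. Results 3 and 4 characterize them for barotropic fluids, and Eq. (15) is an exact example.

The same conditions decide the fate of the universe without a diffusion law. Below the threshold $\Omega_*$ the effective CC keeps a positive lower bound. Above it, consistent diffusion can cause recollapse.

These statements concern the background evolution and the entropy of matter in a comoving volume, as in Refs. [3,5–7]. They do not cover accountings that add the entropy of a horizon or a reservoir [8]. Result 5 uses concavity since the big bang and does not cover positive spatial curvature. The perturbative stability of the consistent models is a separate question that we have not addressed.

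## Appendix A: Consistent universes that recollapse

Fix $H_0>0$ and $\Omega_0\in(\Omega_*,1)$, and write $\tau=\tau(\Omega_0)$. Since $\Omega_0$ is not safe, its extremal solution reaches $H=0$ with $\dot H<0$. It therefore has $H<0$ at some time $t_c$.

For small $\epsilon>0$ and a large integer $j$, set $t_0=(1+\epsilon)\tau$, $t_1=(1+2\epsilon)\tau$ and

$$S=(t/t_1)^{1-\epsilon},\qquad \Phi=\Phi_0\,(1+S^j)^{1/j}. \tag{A1}$$

This entropy is positive and increasing, with $\ddot S<0$. The function $\Phi$ is admissible, since it is increasing and convex, and $S\Phi'/\Phi=S^j/(1+S^j)<1$. Put

$$\eta(t):=\frac{d\ln\Phi}{dt}=\frac{1-\epsilon}{t\,[1+(t_1/t)^{(1-\epsilon)j}]}.$$

Now solve

$$\dot H=-\tfrac12(1+\omega)\rho,\qquad \dot\rho=-(1+\omega)(3H-\eta)\rho, \tag{A2}$$

with $H=H_0$ and $\rho=3\Omega_0H_0^2$ at $t_0$, and define $\lambda:=3H^2-\rho$. Then Eqs. (1)–(3) hold in flat FLRW. Moreover $\dot f/f=\eta$, so $f=\Phi(S)$ for a suitable $\Phi_0$.

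We must check that a big bang occurs while $S$ is still positive. For fixed $\epsilon$ and large $j$, on $0<t\le t_0$ we have

$$\eta\le\eta_j:=t_0^{-1}(t_0/t_1)^{(1-\epsilon)j},$$

and $\eta_j\to0$ as $j\to\infty$. Since $d\lambda/dH=2\eta$, in the past

$$3H^2-\lambda_0-2\eta_j(H-H_0)\le\rho\le3H^2-\lambda_0. \tag{A3}$$

The backward solution therefore lasts at most

$$\frac{2}{1+\omega}\int_{H_0}^\infty\frac{dH}{3H^2-\lambda_0-2\eta_j(H-H_0)}.$$

This tends to $\tau<t_0$ as $j\to\infty$. For large $j$ the solution thus blows up at some $t_b>0$. By Eq. (A3) both $H$ and $\rho$ diverge there, and $V\to0$ because $f$ is bounded. Moving the origin of time to $t_b$ preserves strict consistency.

Finally, in the original time coordinate, let $\epsilon\to0$ with $j=j(\epsilon)\to\infty$ large enough for the previous step. We have $0<\eta<1/t$, and $\eta\to1/t$ at each $t>\tau$. Hence $\int_{t_0}^{t_c}|\eta-1/t|\,dt\to0$.

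By continuous dependence on the coefficients and the initial time, the solution of Eq. (A2) converges to that of Eq. (20) up to $t_c$. For small $\epsilon$ it has $H(t_c)<0$. At the instant when $H=0$ we have $\lambda=-\rho<0$. This proves Result 5(ii).

## Appendix B: Bounds on the threshold

Put $P=3+\omega$ and

$$x=\frac{3(1+\omega)Ht}{P},\qquad y=\frac{3(1+\omega)^2\,r\,t^2}{2P}.$$

With a prime now denoting $d/d\ln t$, Eq. (20) and its initial data become

$$x'=x-y,\qquad y'=P(1-x)y,\qquad x_0=\frac{2A(\Omega)}{P},\qquad y_0=\frac{P\,\Omega\,x_0^2}{2}. \tag{B1}$$

A value $\Omega$ is safe exactly when $x$ stays positive. Assume $x_0<1$. For $m>2$ define $Z=\ln(y/x^m)$, so that

$$Z'=g(x)+m\,x^{m-1}(e^Z-1),\qquad g(x):=P(1-x)-m(1-x^{m-1}). \tag{B2}$$

The function $g$ is convex on $[0,1]$, and $g(1)=0$. The initial value $Z_0$ has the sign of $\Omega-B$, where $B:=(2/P)\,x_0^{m-2}$.

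*If $g(x_0)\le0$ and $\Omega<B$, then $\Omega$ is safe.* By convexity $g\le0$ on $[x_0,1]$. While $x$ lies in this interval, $Z$ decreases from its negative initial value, and $x'\ge x(1-e^{Z_0})>0$. Hence $x$ reaches 1 with $y<1$. The region $x\ge1$, $y<1$ is invariant, because there $x'>0$ and $y'\le0$.

*If $m=(1+\sqrt{1+4P})/2$ and $\Omega>B$, then $\Omega$ is not safe.* For this $m$ the derivative of $g$ vanishes at $x=1$, so $g\ge0$ on $[0,1]$. Also $g(0)=P-m>0$. The function $g(x)+mx^{m-1}(e^{Z_0}-1)$ therefore has a positive minimum on $[0,1]$, which bounds $Z'$ from below while $0<x\le1$.

The trajectory cannot reach $x=1$, since there $y=e^Z>1$ and $x'<0$. If $x$ stayed positive forever, then $y$ would increase and $Z$ would tend to infinity. We would then have

$$\frac xy=y^{1/m-1}e^{-Z/m}\le y_0^{1/m-1}e^{-Z/m}\to0.$$

Eventually $x'\le-y_0/2$, which contradicts $x>0$.

It remains to evaluate these elementary expressions. Computed entries are rounded.

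| $\omega$ | $\Omega$ | $x_0$ | $m$ | $g(x_0)$ | $B$ | Conclusion |
|---|---|---|---|---|---|---|
| 0 | 0.61 | 0.7818 | 2.35 | −0.010 | 0.6116 | safe |
| 0 | 0.62 | 0.7778 | 2.3028 | not needed | 0.6178 | not safe |
| 1/3 | 0.52 | 0.7390 | 2.46 | −0.008 | 0.5221 | safe |
| 1/3 | 0.54 | 0.7306 | 2.3930 | not needed | 0.5304 | not safe |
| 1 | 0.38 | 0.6760 | 2.69 | −0.006 | 0.3816 | safe |
| 1 | 0.40 | 0.6660 | 2.5616 | not needed | 0.3980 | not safe |

Since every value below a safe one is safe, Eq. (22) follows.

## References

[1] T. Josset, A. Perez and D. Sudarsky, Phys. Rev. Lett. **118**, 021102 (2017).

[2] C. Corral, N. Cruz and E. González, Phys. Rev. D **102**, 023508 (2020).

[3] M. Cruz, N. Cruz and S. Lepe, "Exploring thermodynamics inconsistencies in unimodular gravity: a comparative study of two energy diffusion functions," arXiv:2407.15207.

[4] D. Pavón and N. Radicella, Gen. Relativ. Gravit. **45**, 63 (2013).

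[5] N. Cruz, S. Lepe, G. Palma and M. Cruz, "Thermodynamic constraints and future singularities in Unimodular Gravity driven by phantom and non-phantom fluids," arXiv:2603.22749.

[6] M. Cataldo, "Comment on 'Cosmological constraints on unimodular gravity models with diffusion': thermodynamic inadmissibility of the $H_0$ tension resolution mechanism," arXiv:2604.17523.

[7] G. Aguilar-Pérez, M. Cruz and S. Lepe, "Spatial curvature in Unimodular Gravity," arXiv:2605.16751.

[8] M. Cruz and S. Lepe, "Viscosity heats, diffusion drains: Open-system thermodynamics in unimodular cosmology," arXiv:2611.13269.

[9] J. A. S. Lima, "Thermodynamics of decaying vacuum cosmologies," arXiv:gr-qc/9605055.

[10] J. A. S. Lima, S. Basilakos and J. Solà, "Nonsingular decaying vacuum cosmology and entropy production," arXiv:1412.5196.

[11] S. Calogero, J. Geom. Phys. **62**, 2208 (2012).

[12] A. Alho, S. Calogero, M. P. Machado Ramos and A. J. Soares, "Dynamics of Robertson-Walker spacetimes with diffusion," arXiv:1409.4400.

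[13] D. Shogin and S. Hervik, "Dynamics of tilted Bianchi models of types III, IV, V in presence of diffusion," arXiv:1402.2785.

[14] R. M. Wald, Phys. Rev. D **28**, 2118 (1983).

[15] Planck Collaboration, Astron. Astrophys. **641**, A6 (2020).
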